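\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate]{label=\alph*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{condition}[thm]{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathbf D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We find the sharp joint decay rate at which the sum of a long-range and an oscillating potential preserves the absolutely continuous spectrum of the Laplacian on $\R^d$, $d\ge2$. If $V^{lr}\to0$, $\nabla V^{lr}=O(|x|^{-1-\mu})$ and $Q=O(|x|^{-\gamma})$ with $\mu>0$, $\gamma>1/2$ and $\gamma+\mu>1$, then $-\Delta+V^{lr}+\dv Q$ has absolutely continuous spectrum of infinite multiplicity on $[0,\infty)$. On the line $\gamma+\mu=1$, an arbitrarily slowly growing factor in these bounds can remove all absolutely continuous spectrum. As a consequence, a potential needs to be short range at only one length scale for the conclusion of Simon's $L^2$ conjecture to hold.
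\end{abstract}

\title[Long-range and oscillating potentials]{Absolutely continuous spectrum for Schr\"odinger operators with long-range and oscillating potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the absolutely continuous spectrum of
\[
H=H_0+V,\qquad H_0=-\Delta,
\]
on $L^2(\R^d)$, $d\ge2$, when $V$ contains a slowly varying term and an oscillating term, neither of them short range. Write $r=|x|$, $\omega=x/r$ and $\nabla^\perp=\nabla-\omega\partial_r$.

\begin{condition}\label{cond}
We have $V=V^{lr}+\dv Q+V^{sr}$ as distributions, where the functions $V^{lr},V^{sr}$ and the vector field $Q$ are real and bounded, and $V^{lr}$ is locally Lipschitz. There are $\mu,\eps>0$ and $\gamma>1/2$ such that, as $r\to\infty$:
\begin{enumerate}
\item $V^{lr}=o(1)$, $\nabla^\perp V^{lr}=O(r^{-1-\mu})$ and $\partial_rV^{lr}=O(r^{-\gamma})$,
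\item $Q=O(r^{-\gamma})$ and $V^{sr}=O(r^{-1-\eps})$,
\item $\gamma+\mu>1$.
\end{enumerate}
\end{condition}

Such a $V$ is a form-compact perturbation of $H_0$. Thus $H$ is defined as a form sum on $H^1(\R^d)$, and $\sigma_{ess}(H)=[0,\infty)$.

Suppose that $V^{lr}=o(1)$, that $Q=0$, and that $|\nabla V^{lr}|+|V^{sr}|$ is dominated by a radial function in $L^1(dr)\cap o(r^{-1})$. Then the limiting absorption principle holds at every positive energy. This was proved by Larsen \cite{La}, building on Ito and Skibsted \cite{IS} and on Vakulenko and Yafaev, see \cite[Chapter 11]{Ya}. Oscillating terms can produce embedded eigenvalues \cite{NW}, so in their presence one asks instead whether the absolutely continuous spectrum survives. In one dimension it does for all $V\in L^2$ \cite{DK}. Simon \cite{Si} conjectured that in higher dimensions $\int V^2(1+r)^{1-d}dx<\infty$ implies absolutely continuous spectrum of infinite multiplicity on $[0,\infty)$. Becker and Yang \cite{BY} recently disproved this, using weak lenses that steer waves onto strong barriers. It is natural to ask what should replace the conjecture.

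The positive results closest to ours are of two kinds. Denisov \cite{De1} treated $V=\dv Q$ in $\R^3$ with $|Q|+|\dv Q|=O(r^{-1/2-\eps})$; see \cite{De4,LNS} for related oscillating potentials. Perelman \cite{Pe} treated potentials with $|V|+r|\nabla^\perp V|=O(r^{-1/2-\eps})$. Other results hold for almost every coupling constant \cite{De2,Sa}. We refer to \cite{De3} for a survey. In terms of Condition \ref{cond}, the theorems of Denisov and Perelman both lie in the range $\mu>1/2$, where c) is automatic. We cover every $\mu>0$, and we show that c) is then the correct condition.

The origin of c) is as follows. At distance $r$ the long-range part bends an outgoing wave through an angle $r^{-\mu}$, which stretches a short pulse to the duration $\tau\approx1+r^{1-2\mu}$. The oscillating part scatters such a pulse with probability at most $\tau r^{1-2\gamma}$ on each dyadic shell. For $\mu>1/2$ the duration is bounded and one can work at a fixed complex energy, as in \cite{De1,Pe}. For $\mu<1/2$ it is unbounded, and we have to use a different complex energy on each shell.

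Our main tool, Proposition \ref{apriori}, is a radiation condition bound with an exponential weight. It is proved by an elementary multiplier argument in the spirit of \cite{IS,La}, and it may be seen as a stationary form of Alinhac's ghost weight estimate \cite{Al}. The counterexample shares with \cite{BY} the idea of adiabatically channelling waves into reflectors. The reflectors are of a different type: they are weak, converging Bragg waveguides with an explicit profile of Wigner--von Neumann type.

\subsection{Basic setting and notation}
We write $(u,v)=\int uv\,dx$ and $\langle u,v\rangle=(\bar u,v)$, and we use the bilinear form
\[
\mathfrak h_z(u,v)=\int\nabla u\cdot\nabla v+(V^{lr}+V^{sr}-z)uv-Q\cdot\nabla(uv)\,dx .
\]
The norm in $L^2$ of the sphere of radius $r$ is denoted by $\|\cdot\|_r$. On $\G=L^2(S^{d-1})$, let $B=-\Delta_S=-\sum_{i<j}\Omega_{ij}^2$, where $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. The symbol $\Omega^\alpha$ stands for any product of $|\alpha|$ of the $\Omega_{ij}$, and $\nabla_S=r\nabla^\perp$. We fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and we put $\chi_+=1-\chi$. The notation $X\lesssim Y$ means $X\le CY$.

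\subsection{Results}
\subsubsection{Stability of the absolutely continuous spectrum}
\begin{thm}\label{main}
Suppose Condition \ref{cond}. Then the absolutely continuous part of $H$ has infinite multiplicity at almost every positive energy. In other words, it is unitarily equivalent to $H_0$.
\end{thm}

The first consequence connects Perelman's theorem, which is the case $\sigma>3/2$, with short-range theory.

\begin{cor}\label{cor1}
Let $V$ be real and bounded, with $V=O(r^{-\gamma})$ and $\nabla^\perp V=O(r^{-\sigma})$. If $\gamma>1/2$ and $\gamma+\sigma>2$, then the conclusion of Theorem \ref{main} holds.
\end{cor}

No radial regularity is assumed. For example, in any dimension a potential of size $O(r^{-1})$ is covered as soon as $\nabla^\perp V=O(r^{-1-\eps})$.

For the second consequence, note that $\lambda\nabla(1-\lambda^2\Delta)^{-1}$ is bounded on $L^\infty$ uniformly in $\lambda>0$, and that it damps frequencies both above and below $1/\lambda$. Let $V=\sum_{j\ge0}V_j$ be the decomposition given by a smooth dyadic partition of unity, with $V_j$ supported where $1+r\approx2^j$.

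\begin{cor}\label{cor2}
Let $V$ be real and bounded. Suppose that for some $\mu\in[0,1/2]$ and $\eps>0$,
\[
\big\|\lambda_j\nabla(1-\lambda_j^2\Delta)^{-1}V_j\big\|_\infty\le C2^{-j(1+\eps)},\qquad\lambda_j=2^{j\mu},\quad j\ge0 .
\]
Then the conclusion of Theorem \ref{main} holds.
\end{cor}

Short-range potentials satisfy this bound for all $\mu$, and the corollary says that a single $\mu$ suffices. A potential that destroys absolutely continuous spectrum must therefore fail to be short range at every length scale between the wavelength and $r^{1/2}$.

\subsubsection{Optimality}
The restriction $\gamma>1/2$ is already needed for radial potentials, cf.\ \cite{KLS}. The next theorem shows that Condition \ref{cond} c) is sharp for each $\mu<1/2$ and in each dimension.

\begin{thm}\label{sharp}
Let $0<\mu<1/2$, and let $h$ be a positive function with $h(r)\to\infty$ as $r\to\infty$. There is a smooth real potential $V=V^{lr}+\dv Q$, vanishing near the origin, with $V=o(1)$, $V^{lr}=o(1)$ and
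\begin{equation}\label{class}
|\nabla V^{lr}|\le h(r)r^{-1-\mu},\qquad|Q|\le h(r)r^{\mu-1},
\end{equation}
such that $H$ has no absolutely continuous spectrum.
\end{thm}

If $h$ grows slowly, then $H_0+V^{lr}$ and $H_0+\dv Q$ both satisfy Theorem \ref{main}, and the former has purely absolutely continuous positive spectrum. The spectrum is lost only through the interaction of the two terms. We do not decide the case of bounded $h$, nor do we claim that the exponents in Corollary \ref{cor1} are optimal.

\section{A weighted resolvent estimate}
Condition \ref{cond} is assumed in this section and the next. We first smooth $V^{lr}$ in the angular variables and then prove the basic estimate.

\subsection{Smoothing the long-range part}
By decreasing $\gamma$ and $\mu$ we may assume $\gamma<1$ and $\mu\le1/2$. Fix $0<\delta\le\eps$ with $3\delta<\mu$ and $4\delta\le\gamma+\mu-1$. For $r\ge1$ put
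\[
\theta=r^{-\mu+3\delta},\quad q=r^{-1-\delta}\theta^{-1},\quad L=r\theta,\quad\Lambda=r^{-\delta}L,\quad\tau=r\theta^2 .
\]
Then $\tau$ is a positive power of $r$, and
\begin{equation}\label{scales}
r^{-1}\le r^{-\gamma}\le q\le\theta,\qquad\int_1^r\theta^2\,ds\lesssim\tau\le r,\qquad r^{1/2}q=r^{-\delta}\tau^{-1/2}.
\end{equation}

\begin{lemma}\label{smooth}
We can write $V=W+\dv Q+V^{sr}$, with a new bounded field $Q$ and a bounded function $W=o(1)$, so that for $r\ge2$
\[
|\partial_rW|+|Q|\lesssim q,\qquad|V^{sr}|\lesssim q\theta,\qquad|\Omega^\alpha W|\le C_\alpha r^{-1-\delta}\Lambda^{|\alpha|}\quad(|\alpha|\ge1).
\]
\end{lemma}
\begin{proof}
Let $t=\Lambda^{-2}$, and for $r\ge2$ put $W=e^{-tB}V^{lr}(r\,\cdot)$. The heat semigroup commutes with the $\Omega_{ij}$, and $\|\Omega^\alpha e^{-tB}\|_{L^\infty\to L^\infty}\lesssim t^{-|\alpha|/2}$. Since $|\nabla_SV^{lr}|\lesssim r^{-\mu}$, we get
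\[
|\Omega^\alpha W|\lesssim r^{-\mu}\Lambda^{|\alpha|-1}=r^{-1-2\delta}\Lambda^{|\alpha|}.
\]
Next, $\partial_rW=e^{-tB}\partial_rV^{lr}-t'BW=O(q)$. Finally, $V^{lr}-W$ is the divergence of the tangential field $-r\int_0^t\nabla_Se^{-sB}V^{lr}ds$, which is $O(r^{1-\mu}t)=O(q)$. We add this field to $Q$, and we pass from $V^{lr}$ to $W$ in $1\le r\le2$ by the cut-off $\chi_+(r)$.
\end{proof}
From now on we use this splitting. Note that $|\nabla_SW|\lesssim\theta$.

\subsection{The estimate}
Fix a compact interval $I\subseteq(0,\infty)$. Let $R_0$ be large and consider
\begin{equation}\label{range}
R\ge R_0,\qquad z=E+i\eta,\qquad E\in I,\qquad0<\eta\le1/\tau(R).
\end{equation}
Constants will be independent of $R_0$, $R$ and $z$. For $r\ge R_0/4$ define
\[
p=\sqrt{z-W},\qquad c=\Im p,\qquad\phi(r\omega)=\int_{R_0}^rc(s\omega)\,ds,\qquad\D=\nabla-ip\,\omega .
\]
Then $|p|$ is comparable to $1$, $c$ is comparable to $\eta$, and
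\begin{equation}\label{pc}
|\nabla p|\lesssim q,\qquad|\nabla c|\lesssim\eta q,\qquad|\nabla^\perp\phi|\lesssim\eta\theta .
\end{equation}

\begin{prop}\label{apriori}
Let $f\in L^2$ be supported in $r\le R_0$, and let $u=(H-z)^{-1}f$. Under \eqref{range},
\[
\eta\int_{R_0/4\le r\le2R}e^{2\phi}\big(|\D u|^2+\theta^2|u|^2\big)dx\lesssim\mathcal F(z):=\eta\big(\|u\|^2+\|f\|^2\big).
\]
\end{prop}
\begin{proof}
The equation gives $\eta\|u\|_{H^1}^2\lesssim\mathcal F$. This settles the region $r\le R_0$, where $\phi\le0$.

Let $C_1$ be a large constant, and put
\[
\kappa=C_1\eta\theta^2\quad(R_0\le r\le2R),\qquad\kappa=\tfrac52\Im\sqrt z\quad(r>2R).
\]
If $R_0$ is large, then $C_1\eta\theta^2\le\kappa\le3c$ for all $r\ge R_0$, and $\kappa\ge2c$ for $r>2R$. Define
\[
m=\exp\Big(2\phi-\int_{R_0}^r\kappa\,ds\Big),\qquad n=\bar p/|p|.
\]
Put $\Psi=mn$ for $r\ge R_0$ and $\Psi=1+\chi_+(4r/R_0)(n-1)$ for $r\le R_0$. The function $\Psi$ is bounded and Lipschitz, so $\mathfrak h_z(\Psi\bar u,u)=(\Psi\bar u,f)$. We take minus the imaginary part of this identity.

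In $r\le R_0$ we have $|\Psi-1|+|\nabla\Psi|\lesssim\eta$. Hence this region contributes $O(\eta\|u\|_{H^1}^2)$ to the left side. Since $|\Im\langle u,f\rangle|=\eta\|u\|^2$, the right side is $O(\mathcal F)$.

In $r\ge R_0$, write $D=\partial_r-ip$. Expanding, and using $|p|^2-p^2=-2icp$, we get
\begin{align*}
\partial_r(\Psi\bar u)\partial_ru-p^2\Psi|u|^2={}&\Psi|Du|^2+(\Psi_r-i\bar p\Psi)\bar uDu\\
&+ip\Psi u\overline{Du}+ip(\Psi_r-2c\Psi)|u|^2 .
\end{align*}
Here $\Psi_r=(2c-\kappa+n_r/n)\Psi$, $2c-i\bar p=-ip$ and $p\Psi=m|p|$. Moreover $n_r/n$ is purely imaginary and $O(\eta q)$, and $i(u\overline{Du}-\bar uDu)$ is real. Thus minus the imaginary part of the last display equals
\[
m\Big(\frac c{|p|}|Du|^2+\kappa|p||u|^2\Big)-\Im\big[(n_r/n-\kappa)\Psi\bar uDu\big].
\]
Since $\kappa\le3c$,
\[
\kappa|u||Du|\le\frac{\sqrt3}2\Big(\frac c{|p|}|Du|^2+\kappa|p||u|^2\Big).
\]
By \eqref{pc}, the tangential derivatives contribute $mc|p|^{-1}|\nabla^\perp u|^2+O(m\eta\theta|u||\nabla^\perp u|)$. The term $V^{sr}$ contributes $O(m\eta\theta^2|u|^2)$. The term $Q$ contributes $Q\cdot\nabla(m|u|^2\Im n)$. Because $\partial_r(e^{2\phi}|u|^2)=2e^{2\phi}\Re(\bar uDu)$, this is
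\[
O\big(m\eta q\big(|u||\D u|+(\kappa+\theta)|u|^2\big)\big).
\]
Recall that $q\le\theta$. Altogether, the integrand in $r\ge R_0$ is at least
\[
c_1m\big(\eta|\D u|^2+\kappa|u|^2\big)-Cm\eta\theta\big(|u||\D u|+(\kappa+\theta)|u|^2\big),
\]
with $c_1,C>0$ independent of $C_1$. Choosing first $C_1$ and then $R_0$ large, we absorb the second term in the first. Finally, $m\gtrsim e^{2\phi}$ on $R_0\le r\le2R$ by \eqref{scales} and \eqref{range}.
\end{proof}

\section{Absolutely continuous spectrum}
We now prove Theorem \ref{main} and its corollaries. The resolvent is tested against approximate incoming waves whose errors involve exactly the quantities bounded in Proposition \ref{apriori}.

\subsection{Approximate incoming waves}
Fix an integer $N\ge1/\delta$. For $r\ge R_0/4$ define bounded operators on $\G$ by
\[
G=(1+B/L^2)^{-1},\qquad T=\theta^2\sum_{j=1}^N(1-G)^j,\qquad K=\sqrt{z-W-T}.
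\]
The square root is given by the binomial series, which converges because $W+T$ is small. Summing a geometric series gives
\begin{equation}\label{trunc}
r^{-2}B-T=r^{-2}L^{-2N}G^NB^{N+1}.
\end{equation}
For $a\in C^\infty(S^{d-1})$, let $b=b(r)\in\G$ solve $b'=-iKb$, $b(R_0)=a$, and put
\[
v=r^{-(d-1)/2}p^{-1/2}b .
\]
The function $v$ is linear in $a$ and analytic in $z$.

\begin{lemma}\label{waves}
Let $a$ be a unit vector in a fixed finite-dimensional subspace of $C^\infty(S^{d-1})$, and let $R_0$ be sufficiently large depending on that subspace. Under \eqref{range} the following hold, with constants independent of the subspace.
\begin{enumerate}
\item For $R_0/4\le r\le2R$, $\ \|e^{-\phi}v\|_r\lesssim1$ and $\|e^{-\phi}(\nabla+ip\,\omega)v\|_r\lesssim\theta$.
\item For $w\in H^1$ supported in $R_0/4\le r\le2R$,
\[
|\mathfrak h_z(w,v)|\lesssim\int q\big(\|e^\phi\D w\|_r+\theta\|e^\phi w\|_r\big)dr .
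\]
\end{enumerate}
\end{lemma}
\begin{proof}
For an operator $X$ on $\G$, write $X_\phi=e^{-\phi}Xe^\phi$ and $\|X\|_\phi=\|X_\phi\|$. Since $|\nabla_S\phi|\lesssim\eta L$, the form $G^{1/2}L^{-2}(B_\phi-B)G^{1/2}$ has norm $O(\eta)$. A Neumann series gives $\|G_\phi-G\|\lesssim\eta$. Also $G'=2(L'/L)G(1-G)$. Hence
\[
\|T\|_\phi\lesssim\theta^2,\qquad\|T_\phi-T\|\lesssim\eta\theta^2,\qquad\|T'\|_\phi\lesssim\theta^2/r .
\]
The operator $T$ commutes with rotations. Estimating the binomial series term by term, we obtain
\begin{equation}\label{K}
\|K-p\|_\phi\lesssim\theta^2,\qquad\|K'-p'\|_\phi\lesssim q\theta^2,\qquad\|\operatorname{ad}_\Omega^\alpha K\|_\phi\lesssim r^{-1-\delta}\Lambda^{|\alpha|}\quad(|\alpha|\ge1).
\end{equation}
In particular $K$ is bounded on all Sobolev spaces of the sphere, so $b(r)$ is smooth.

The operator $K_\phi-p=\sqrt{z-W-T_\phi}-\sqrt{z-W}$ becomes self-adjoint when $(z,T_\phi)$ is replaced by $(E,T)$. By the same series, this replacement changes it by $O(\eta\theta^2)$. Thus $\|\Im(K_\phi-p)\|\lesssim\eta\theta^2$. If $y'=-iKy$, it follows that
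\[
\Big|\frac d{dr}\|e^{-\phi}y\|^2\Big|=2\big|\langle e^{-\phi}y,\Im(K_\phi-p)e^{-\phi}y\rangle\big|\lesssim\eta\theta^2\|e^{-\phi}y\|^2 .
\]
By \eqref{scales} and \eqref{range}, the weighted propagator is therefore uniformly bounded on $[R_0/4,2R]$. Take $R_0$ so large that $\|\Omega^\alpha a\|\le\Lambda(R_0)^{|\alpha|}$ for $|\alpha|\le2N+2$. Duhamel's formula, \eqref{K} and induction on $|\alpha|$ give
\begin{equation}\label{b}
\|e^{-\phi}\Omega^\alpha b\|\lesssim\Lambda^{|\alpha|},\qquad|\alpha|\le2N+2 .
\end{equation}
Put $v_0=p^{-1/2}b$ and $X=p'v_0/(2p)$. Then $v_0'=-ip^{-1/2}Kb-X$, and a) follows from \eqref{K} and \eqref{b}.

In the next computation, $O(\cdot)$ refers to the norm $\|e^{-\phi}\cdot\|_\G$. By \eqref{K}, as distributions in $r$,
\begin{align*}
-v_0''&=X'+p^{-1/2}K^2b+ip^{-1/2}K'b-\tfrac{ip'}{2p}p^{-1/2}Kb\\
&=(\partial_r+ip)X+p^2v_0-p^{-1/2}Tb+O(q\theta).
\end{align*}
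Furthermore,
\[
r^{-2}Bv_0-p^{-1/2}Tb=r^{-2}[B,p^{-1/2}]b+p^{-1/2}(r^{-2}B-T)b .
\]
The first term on the right is $O(r^{-3-\delta}\Lambda^2)$ by Lemma \ref{smooth} and \eqref{b}. The second is $O(r^{-2N\delta})$ by \eqref{trunc} and \eqref{b}. Both are $O(q\theta)$. Therefore
\[
r^{(d-1)/2}(H_0+W+V^{sr}-z)v=(\partial_r+ip)X+O(q\theta),\qquad X=O(q).
\]
Pair this with $r^{(d-1)/2}w$ and integrate by parts. The operator $\partial_r+ip$ becomes $-(\partial_r-ip)$, so the result obeys the bound in b). The remaining term $\int Q\cdot\nabla(wv)$ obeys it too, by a) and the identity $\nabla(wv)=v\,\D w+w(\nabla+ip\,\omega)v$.
\end{proof}

\subsection{Proof of the theorem and its corollaries}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathfrak m(E)$ be the multiplicity function of the absolutely continuous part of $H$. We shall find $c_I>0$ such that, for every interval $J\subseteq I$,
\begin{equation}\label{density}
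|\{E\in J:\mathfrak m(E)=\infty\}|\ge c_I|J| .
\end{equation}
By Lebesgue's density theorem this proves the theorem. In this proof $c,C>0$ denote constants that depend only on $I$ and $V$.

Fix $J$ and real orthonormal functions $a_1,\dots,a_n\in C^\infty(S^{d-1})$. Choose $F\in C_c^\infty((-\infty,0))$ with
\[
\|F\|^2\le C|J|,\qquad\Re\int F(s)e^{-iks}ds\ge1\quad(k>0,\ k^2\in J).
\]
One may take a bump of length $c/|J|$ and integral $2$, multiplied by $e^{ik_0s}$ with $k_0^2\in J$. Put
\[
f_i=r^{-(d-1)/2}F(r-R_0)a_i,\qquad u_i=(H-z)^{-1}f_i,
\]
and let $v_i$ be the incoming wave with data $a_i$. As $R_0\to\infty$, both $p$ and $K$ tend to $\sqrt z$ on the support of $f_i$. So for large $R_0$,
\begin{equation}\label{source}
\Re(f_i,v_i)\ge c\qquad(E\in J,\ 0<\eta\le1/R_0).
\end{equation}

Let $R_j=2^jR_0$, $\eta_j=1/\tau(R_j)$ and $\zeta_j=\chi(r/R_j)-\chi(4r/R_0)$. Put $\rho_0=\zeta_0$ and $\rho_j=\zeta_j-\zeta_{j-1}$ for $j\ge1$. Testing the equation for $u_i$ against $\zeta_lv_i$ gives
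\[
(f_i,v_i)=\mathfrak h_z(\zeta_lu_i,v_i)+(u_i,[H_0,\zeta_l]v_i).
\]
We write this as
\begin{equation}\label{wronski}
(f_i,v_i)=\sum_{j=0}^lw_{ij}(z)+(u_i,y_{il}),\qquad y_{il}=[H_0,\chi(r/R_l)]v_i .
\end{equation}
Here $w_{ij}=\mathfrak h_z(\rho_ju_i,v_i)$ for $j\ge1$, while $w_{i0}$ also includes the term $-(u_i,[H_0,\chi(4r/R_0)]v_i)$. That term is $O(R_0^{-1/2}\|u_i\|)$ by Lemma \ref{waves} a).

Each $w_{ij}$ is analytic in $z$. For $0<\eta\le\eta_j$, Lemma \ref{waves} b) and Proposition \ref{apriori} with $R=R_j$ give
\[
|w_{ij}(z)|\lesssim R_j^{1/2}q(R_j)\big(\mathcal F(z)/\eta\big)^{1/2}=R_j^{-\delta}(\eta_j/\eta)^{1/2}\mathcal F(z)^{1/2}.
\]
By the spectral theorem, $\int_J\mathcal F(E+i\eta)\,dE\le(\pi+|J|)\|f_i\|^2$. Hence
\begin{equation}\label{wj}
\int_J|w_{ij}(E+i\eta)|\,dE\le C_JR_j^{-\delta}(\eta_j/\eta)^{1/2},\qquad0<\eta\le\eta_j .
\end{equation}

Choose a smooth $g$ supported in the interior of $J$, with $0\le g\le1$ and $\int g\ge|J|/2$. Analyticity gives
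\[
\partial_\eta\int g(E)w_{ij}(E+i\eta)\,dE=-i\int g'(E)w_{ij}(E+i\eta)\,dE .
\]
Integrate this from $\eta$ to $\eta_j$ and use \eqref{wj}. The singularity $\eta^{-1/2}$ is integrable, so
\[
\Big|\int g(E)w_{ij}(E+i\eta)\,dE\Big|\le C_J'R_j^{-\delta}\qquad\text{for all }0<\eta\le\eta_j .
\]
The sum of these bounds over $j$ tends to $0$ as $R_0\to\infty$. Now take $\eta=1/R_l$, which is at most $\eta_j$ for all $j\le l$. By \eqref{source} and \eqref{wronski} we can fix $R_0$ such that, for every $l$,
\begin{equation}\label{lower}
\int_J\Big|\sum_{i=1}^n(u_i,y_{il})\Big|\,dE\ge cn|J| .
\end{equation}

At this value of $\eta$ we have $\phi\le C$ for $r\le2R_l$. By Lemma \ref{waves} a), the map $\mathbb C^n\ni t\mapsto\sum t_iy_{il}\in L^2$ has norm at most $C\eta^{1/2}$. The map $t\mapsto\sum t_iu_i$ has trace norm $\eta^{-1/2}\Tr P_\eta(E)^{1/2}$, where
\[
P_\eta(E)=\big(\eta\langle u_i,u_j\rangle\big)_{i,j=1}^n
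\]
is $\pi$ times the Poisson integral of the matrix spectral measure of $f_1,\dots,f_n$. Thus \eqref{lower} implies
\[
\int_J\Tr P_\eta^{1/2}\,dE\ge cn|J|,\qquad\text{while}\qquad\int_J\Tr P_\eta\,dE\le\pi\sum_i\|f_i\|^2\le Cn|J| .
\]
As $l\to\infty$, $P_\eta(E)$ converges almost everywhere to $P(E)$, which is $\pi$ times the density of the absolutely continuous part of that measure. The functions $\Tr P_\eta^{1/2}$ are bounded in $L^2(J)$, so they converge in $L^1(J)$. By this and Fatou's lemma, both inequalities hold for $P$.

Finally, $\Tr P^{1/2}\le(\operatorname{rank}P\cdot\Tr P)^{1/2}$, and $\operatorname{rank}P\le\min\{n,\mathfrak m\}$ almost everywhere. The Cauchy--Schwarz inequality yields
\[
\int_J\min\{1,\mathfrak m(E)/n\}\,dE\ge c_I|J| .
\]
Letting $n\to\infty$ gives \eqref{density}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $\gamma>1$, take $V^{sr}=V$. Otherwise $\mu=\sigma-1$ is positive. For large $r$ put
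\[
V^{lr}(r\omega)=\int_0^1V((r+t)\omega)\,dt,\qquad Q(r\omega)=-\omega\int_0^1(1-t)V((r+t)\omega)\,dt .
\]
Then $\partial_rV^{lr}=V((r+1)\omega)-V(r\omega)$ and $V-V^{lr}-\dv Q=-(d-1)r^{-1}\omega\cdot Q$. After cutting off near the origin, Condition \ref{cond} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $U_j=(1-\lambda_j^2\Delta)^{-1}V_j$. Let $\zeta_j$ be a dyadic cut-off equal to $1$ within distance $c2^j$ of the support of $V_j$. Then
\[
V_j=\zeta_jU_j-\dv(\lambda_j^2\zeta_j\nabla U_j)+\lambda_j^2\nabla\zeta_j\cdot\nabla U_j .
\]
The resolvent kernel decays exponentially on the scale $\lambda_j\le2^{j/2}$. So $U_j$ and $\nabla U_j$ are $O(2^{-10j})$ on the support of $\nabla\zeta_j$. Summing over $j$ gives a splitting with $\nabla V^{lr}=O(r^{-1-\mu-\eps})$, $Q=O(r^{-1+\mu-\eps})$ and a short-range remainder. Each $\zeta_jU_j$ has compact support, so the gradient bound also gives $V^{lr}=o(1)$. Condition \ref{cond} holds with $\mu+\eps$ in place of $\mu$ and $\gamma=\min\{1,1-\mu+\eps\}$.
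\end{proof}

\section{Optimality}
This section proves Theorem \ref{sharp}; its notation is independent of that of Sections 2 and 3. We build a distant mirror out of waveguides, show that it concentrates spectral measures on small sets, and iterate.

Fix $0<\mu<1/2$, a compact interval $\K\subseteq(0,\infty)$ of wave numbers, and a sufficiently small $\delta>0$ depending only on $\mu$. We write $N^{O(\delta)}$ for a bound $CN^{A\delta}$, where $A$ depends only on $\mu$ and $C$ is independent of $N$. Three parameters are chosen in the following order: a small $\eps>0$, a large $K_0\ge4$, and $N\to\infty$. Put
\[
R_0=N^{2-\delta},\quad M=R_0^{1/2},\quad r_*=N^{1/\mu},\quad R=r_*^2,\quad\ell=R/N,\quad S=R-R_0 .
\]
Note that $R\ge N^4$ and $\ell\ge R^{3/4}$.

\subsection{A converging waveguide}
Write $x=(x_1,x_2,x')$. Introduce polar coordinates about the point $(R,0)$ by $x_1=R-\rho\cos\vartheta$ and $x_2=\rho\sin\vartheta$. We work in the range $c_0\ell\le\rho\le S+2M$, where $c_0=(6\max\K)^{-1}$. Define
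\begin{gather*}
s=R-\rho,\qquad y=\ell\vartheta,\qquad\xi=\ell/\rho,\qquad D=s\rho/R,\\
K=K_0\big((s/r_*)^\delta+(r_*/s)^\delta\big),\qquad w=\frac sN\Big(\frac1K+\Big(\frac{R_0}s\Big)^\delta\Big),\\
\lambda=\frac1{\xi w},\qquad\sigma=N^{-\delta/2}s^{1/2}.
\end{gather*}
The guide will have width about $w$ in the $\vartheta$ direction and width $\sigma$ in the $x'$ directions. From the definitions,
\begin{equation}\label{params}
\frac\xi w\le\frac KD,\qquad\frac1w\le\frac{NK}s,\qquad K\le N^{O(\delta)},\qquad\frac1w+\frac1\sigma+\frac1D\le N^{O(\delta)}s^{-1/2}.
\end{equation}
For $j\ge1$ we also have $|\partial_\rho^j\log\lambda|\lesssim D^{-j}$ and $|\partial_\rho^j\log\sigma|\lesssim s^{-j}$, uniformly in $K_0$ and $N$.

Let $F(t)=\exp(-\eps/(1-t^2))$ for $|t|<1$, and $F(t)=0$ otherwise. Put
\[
t_2=\lambda\Big(\frac y2+\frac{\sin2y}4\Big),\qquad t_j=x_j/\sigma\quad(3\le j\le d).
\]
The \emph{tube} is the set where all $|t_j|<1$. On it, $|y|\le4/\lambda$. Define there
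\begin{align*}
\Phi&=(\ell\lambda\sigma^{2-d})^{1/2}\cos y\prod_{j=2}^dF(t_j),\\
\Xi&=\Phi\Big(-\frac{\partial_\rho\lambda}{2\lambda\xi^2}\,y\tan y+\frac{\partial_\rho\sigma}{2\sigma}|x'|^2\Big),\\
U_1&=-\frac{2\xi}w\sin2y\,\frac{F'}F(t_2),\qquad U_2=\frac{\cos^4y}{w^2}\frac{F''}F(t_2)+\frac1{\sigma^2}\sum_{j=3}^d\frac{F''}F(t_j).
\end{align*}
The functions $\Phi$ and $\Xi$ extend smoothly by zero. With $T=-\xi^2(\partial_y^2+1)-\Delta_{x'}+U_1+U_2$ we claim that
\begin{equation}\label{modes}
T\Phi=0,\qquad T\Xi=2\partial_\rho\Phi .
\end{equation}
To check this, let $Y=\lambda^{1/2}F(t_2)\cos y$ and note that $\partial_yt_2=\lambda\cos^2y$. Then
\[
\partial_y^2Y+Y=Y\Big(\lambda^2\cos^4y\,\frac{F''}F-2\lambda\sin2y\,\frac{F'}F\Big),
\]
which gives the first identity. For the second, use
\[
Y^2\partial_y(y\tan y)=2t_2F(t_2)^2,\qquad\partial_y\big(t_2F(t_2)^2\big)=\lambda\partial_\lambda Y^2 .
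\]
These show that $(-\partial_y^2+Y_{yy}/Y)(Yy\tan y)=-4\lambda\partial_\lambda Y$. Similarly, $X=\sigma^{-1/2}F(x/\sigma)$ satisfies $(-\partial_x^2+X_{xx}/X)(x^2X)=4\sigma\partial_\sigma X$. This proves \eqref{modes}.

The potential of the guide is a cut-off version of $U_1+U_2$. Let $\beta=\chi_+(\rho/c_0\ell)\chi((\rho-S)/M)$. Put
\[
V^{gd}=\beta\prod_{j=2}^d\chi_+\big(N^\delta(1-t_j^2)\big)\cdot\Big(\chi_+\big(K(1-t_2^2)\big)U_1+U_2\Big)
\]
on the tube, and $V^{gd}=0$ elsewhere. This is a smooth function.

\begin{lemma}\label{guide}
For large $N$ the following hold.
\begin{enumerate}
\item On the tube, $s\le r\le2s$, and $\omega$ belongs to
\[
\Gamma=\{\omega\in S^{d-1}:\omega_1>0,\ |\omega_j|\le(1+\eps)/N\text{ for }j\ge2\}.
\]
\item $\|V^{gd}\|_\infty\le N^{O(\delta)}/R_0$. Moreover $V^{gd}=V^{lr}+\dv Q$, with smooth terms supported in the tube, and
\[
|\nabla V^{lr}|\le Cr^{-1-\mu},\qquad|Q|\le Cr^{\mu-1},
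\]
where $C$ is independent of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) On the tube $|\vartheta|\le4w/\rho=o(1)$, $|x_2|\le|y|/\xi$ and $s\le x_1\le s+4w$. For $j\ge3$ we have $|x_j|\le\sigma\le(1+o(1))s/N$. If $s\le N^{2-\delta/2}$, then $w\le(1+o(1))s/N$ and $\lambda\to\infty$. So $t_2=(1+o(1))\lambda y$, and $|x_2|\le(1+o(1))s/N$. If $s\ge N^{2-\delta/2}$, then $|x_2|\le4w\le(2/K_0+o(1))s/N$. This gives a).

b) Write $V^{gd}=a\sin2y+b\cos^4y+e$, with coefficients that are functions of $(\rho,t_2,\dots,t_d)$. Since $|F^{(j)}(t)|\lesssim F(t)(1-t^2)^{-2j}$,
\[
|a|\le CK^2\xi/w,\qquad|b|\le N^{O(\delta)}w^{-2},\qquad|e|\le N^{O(\delta)}s^{-1}.
\]
Together with \eqref{params}, this gives the bound on $\|V^{gd}\|_\infty$. A derivative with respect to $t_j$ multiplies these bounds by $N^{O(\delta)}$. By \eqref{params}, taking the gradient in $x$ of a coefficient multiplies them by $N^{O(\delta)}s^{-1/2}$. Also $|\nabla y|=\xi$, and
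\[
\xi w^{-2}\le N^{O(\delta)}\xi N^2s^{-2}\le N^{O(\delta)}s^{-3/2}.
\]
In the last step we use $\xi\le2/N$ if $s\le R/2$, and $\xi\le1/c_0$, $R\ge N^4$ otherwise. Hence $b\cos^4y+e$ has gradient at most $N^{O(\delta)}s^{-3/2}$. This is $O(s^{-1-\mu})$, because $\mu<1/2$ and $\delta$ is small.

Split $a=a_1+a_2$, where $a_1=\chi(s/r_*)a$. On the support of $a_1$ we have $K\le C(r_*/s)^\delta$. Since $N=r_*^\mu$,
\[
|\nabla(a_1\sin2y)|\le C\frac{K^3}{Ns}+N^{O(\delta)}s^{-3/2}\le Cs^{-1-\mu}.
\]
Let $Q=-(2\xi)^{-1}a_2\cos2y\,\mathbf e_\vartheta$, where $\mathbf e_\vartheta$ is the unit vector in the $\vartheta$ direction. On the support of $a_2$ we have $K\le C(s/r_*)^\delta$, so $|Q|\le CK^3N/s\le Cs^{\mu-1}$. Finally,
\[
a_2\sin2y-\dv Q=\tfrac12\lambda\,\partial_{t_2}a_2\cos^2y\cos2y .
\]
The coefficient $\lambda\partial_{t_2}a_2$ satisfies the same bounds as $b$. So $V^{lr}=V^{gd}-\dv Q$ has the required gradient.
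\end{proof}

\subsection{Reflection of wave packets}
Amplitudes $g$ will be functions of $k\in\K$, and $C_c^\infty(\K)$ refers to functions supported in the interior of $\K$. Put $\check g(t)=(2\pi)^{-1/2}\int g(k)e^{ikt}dk$. We need a form of Duhamel's principle for functions of an operator.

\begin{lemma}\label{duhamel}
Let $A$ be self-adjoint and let $\J:L^2(\K)\to D(A)$ be bounded. Put $\E g=A\J g-\J(k^2g)$. Let $G\in C_c^\infty(\R)$ be real, and put $\varpi(k)=G(k^2)$. Suppose that
\[
\int_{t_0}^{t_1}\|\E(e^{-it\varpi}g)\|\,dt\le\kappa\|g\|_{C^m}\qquad\text{for all }g\in C_c^\infty(\K).
\]
Then, with $C$ depending only on $\K$, $m$ and $\int|\hat G(\tau)|(1+|\tau|)^{m+1}d\tau$,
\[
\big\|e^{-i(t_1-t_0)G(A)}\J(e^{-it_0\varpi}g)-\J(e^{-it_1\varpi}g)\big\|\le C\kappa\|g\|_{C^m}.
\]
\end{lemma}
\begin{proof}
Write $G(E)=\int\hat G(\tau)e^{i\tau E}d\tau$. Then
\[
G(A)\J g-\J(\varpi g)=i\int\hat G(\tau)\int_0^\tau e^{i(\tau-\tau')A}\E(e^{i\tau'k^2}g)\,d\tau'd\tau .
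\]
Apply this to $e^{-it\varpi}g$, and insert the result in Duhamel's formula for $G(A)$. The claim follows from $\|e^{i\tau'k^2}g\|_{C^m}\lesssim(1+|\tau'|)^m\|g\|_{C^m}$.
\end{proof}

Let $P=-\partial_\rho^2+Z(\rho)$ with $Z=(\ell^2-\frac14)\rho^{-2}$. The Hankel transform
\[
\mathcal Hg(\rho)=\int\sqrt{k\rho}\,J_\ell(k\rho)g(k)\,dk
\]
is unitary on $L^2(0,\infty)$. It satisfies $P\mathcal H=\mathcal Hk^2$ and, by the symmetry of its kernel, $\rho^2\mathcal H=\mathcal H(-\partial_k^2+Z(k))$. Define
\[
\Theta(x)=\sqrt{x^2-\ell^2}-\ell\arccos(\ell/x)-\pi/4,\qquad\varpi(k)=\Theta(kS)/S .
\]
Then $\varpi'(k)^2=1-\ell^2/(kS)^2$, and $\varpi\to k$ in $C^\infty(\K)$ as $N\to\infty$. Finally, put
\[
\J g=\beta\rho^{-1/2}(\psi\Phi+\psi'\Xi),\quad\psi=\mathcal Hg,\qquad\E g=(H_0+V^{gd})\J g-\J(k^2g).
\]

\begin{lemma}\label{reflect}
There are an integer $m$ and a constant $C_\eps$ independent of $K_0$ such that the following hold as $N\to\infty$.
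\begin{enumerate}
\item Uniformly in $g\in C_c^\infty(\K)$,
\[
\int_{-S}^S\|\E(e^{-it\varpi}g)\|\,dt\le\big(C_\eps/K_0+o(1)\big)\|g\|_{C^m}.
\]
\item Let $F_\Gamma(\omega)=\prod_{j\ge2}F(N\omega_j)$ on $\Gamma$, and $F_\Gamma=0$ elsewhere. For fixed $g\in C_c^\infty(\K)$,
\[
\big\|\J(e^{\pm iS\varpi}g)-(N/r)^{(d-1)/2}F_\Gamma(\omega)\,\check g(\pm(r-R_0))\big\|\to0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We first bound the error on each cross-section $\rho=\text{const}$ of the tube, in the norm of $L^2(d\vartheta\,dx')$. In our coordinates,
\[
\rho^{1/2}(H_0+U_1+U_2)\rho^{-1/2}=P+T .
\]
By \eqref{modes} and $P\psi'=(P\psi)'-Z'\psi$, on the set where $\beta=1$,
\begin{equation}\label{error}
\begin{aligned}
\rho^{1/2}\E g={}&-\psi\,\partial_\rho^2\Phi-Z'\psi\,\Xi-2\psi''\partial_\rho\Xi-\psi'\partial_\rho^2\Xi\\
&+(V^{gd}-U_1-U_2)(\psi\Phi+\psi'\Xi).
\end{aligned}
\end{equation}
We have $\|\partial_\rho^2\Phi\|\le C_\eps D^{-2}$ and $|Z'|\lesssim D^{-1}$. Since $|y\sin y|\lesssim\min\{\lambda^{-1},\lambda^{-2}\}$ on the tube, for $j\le2$
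\[
D^j\|\partial_\rho^j\Xi\|\le C_\eps\Big(\min\Big\{\frac{Nw}s,\frac{w^2}D\Big\}+\frac{\sigma^2}s\Big)\le C_\eps\nu,\qquad\nu:=\frac1K+N^{-\delta^2/2}.
\]
Here we use the first entry of the minimum for $s\ge N^{2-\delta/2}$, and the second otherwise.

Consider the last term of \eqref{error}. As $F$ vanishes to infinite order at $\pm1$, the cut-offs involving $N^\delta$ cause an error $O(N^{-\infty})$. The cut-off involving $K$ acts where $|F'(t_2)|\le C_\eps K^{-2}$, so its error is at most $C_\eps K^{-2}\xi/w\le C_\eps/(KD)$ times $|\psi|+|\psi'|$. Hence
\begin{equation}\label{cross}
\|\rho^{1/2}\E g\|_{L^2(d\vartheta\,dx')}\le C_\eps\frac\nu D\big(|\psi|+|\psi'|+|\psi''|\big)\qquad(2c_0\ell\le\rho\le S+M).
\end{equation}
In the remaining range of $\rho$, the same bound holds with a constant in place of $\nu/D$. Since $1/D=1/s+1/\rho$,
\begin{equation}\label{total}
\int_{c_0\ell}^{S+M}\frac\nu D\,d\rho\le\frac C{K_0}+o(1).
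\end{equation}

Next we locate the packet $\psi_t=\mathcal H(e^{-it\varpi}g)$ for $|t|\le S$. The operator $\rho^2-t^2$ acts on the amplitude $g$ as
\[
-\partial_k^2+2it\varpi'\partial_k+it\varpi''+\Big(1-\frac{t^2}{S^2}\Big)\frac{\ell^2}{k^2}-\frac1{4k^2}.
\]
Therefore, for every $j$,
\[
\|(\rho^2-t^2)^j\psi_t\|\le C_j\big(S+(1-|t|/S)\ell^2\big)^j\|g\|_{C^{2j}}.
\]
Also $|J_\ell(k\rho)|\le(ek\rho/2\ell)^\ell\le2^{-\ell}$ for $\rho\le2c_0\ell$. Put $t_*=\ell N^{\delta^2/4}$. Taking $j$ and $m$ large, we find that $\psi_t$ has norm $O(R^{-2})\|g\|_{C^m}$ outside the set
\begin{align*}
&2c_0\ell\le\rho\le R/2&&\text{if }|t|\le t_*,\\
&\big|\rho-|t|\big|\le\tfrac14\min\{|t|,\,S-|t|+M\}&&\text{if }t_*\le|t|\le S .
\end{align*}
On $\rho\ge c_0\ell$ the function $Z$ is bounded. So the local $H^2$ norm of $\psi_t$ is controlled by the local $L^2$ norms of $\psi_t$ and of $P\psi_t=\mathcal H(e^{-it\varpi}k^2g)$. The same localization thus holds for $\psi_t'$ and $\psi_t''$.

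On the first of the two sets, $\nu/D\lesssim N^{-\delta^2/2}/\ell$. So the times $|t|\le t_*$ contribute $o(1)$ to the integral in a). On the second set, $\nu/D$ is comparable to its value at $\rho=|t|$. Now a) follows from \eqref{cross} and \eqref{total}.

For b) we use Debye's formula \cite[Chapters 10 and 11]{Ol}. As $\ell\to\infty$, uniformly for $x\ge2\ell$,
\[
\sqrt x\,J_\ell(x)=\sqrt{2/\pi}\,(1-\ell^2/x^2)^{-1/4}\big(\cos\Theta(x)+o(1)\big).
\]
For bounded $S-\rho$ we have $\Theta(kS)-\Theta(k\rho)=k(S-\rho)+o(1)$, while the phase $\Theta(kS)+\Theta(k\rho)$ is rapidly oscillating in $k$. Hence $\psi_{\mp S}(\rho)-\check g(\pm(S-\rho))\to0$, locally uniformly in $S-\rho$. The convergence also holds in $L^2$, because $\|\psi_{\mp S}\|=\|g\|=\|\check g\|$.

On the part of the tube where $S-\rho$ is bounded, we have $S-\rho=r-R_0+o(1)$, since $w^2/R_0\to0$. There $w$ and $\sigma$ equal $(1+o(1))R_0/N$, and $y=o(1)$, and $t_j=N\omega_j+o(1)$. Moreover $\ell\lambda/\rho=1/w$. The term $\psi'\Xi$ tends to $0$ in norm. This proves b).
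\end{proof}

\subsection{Proof of optimality}
Write $\K^2=\{k^2:k\in\K\}$.

\begin{prop}\label{mirror}
Let $V^0\in C_c^\infty(\R^d)$ be real, let $I$ be a compact interval in the interior of $\K^2$, and let $\kappa>0$. There are potentials $V_n=V_n^{lr}+\dv Q_n$ and open sets $A_n\subseteq\R$ with the following properties. The terms $V_n^{lr}$, $Q_n$ are smooth and satisfy \eqref{class}, their supports are compact and move to infinity, and $\|V_n\|_\infty\to0$. Moreover, $\limsup|A_n|\le\kappa$ and
\[
\|1_{I\setminus A_n}(H_0+V^0+V_n)f\|\to0\qquad\text{for every }f\in L^2(\R^d).
\]
\end{prop}
\begin{proof}
For large $N$, choose rotations $O_i$ such that the sets $O_i\Gamma$ are disjoint and cover the sphere up to measure $O(\eps)$. Cubic grids in finitely many small, almost isometric charts will do. Let $V_N$ be the sum of the correspondingly rotated copies of $V^{gd}$; their tubes are disjoint by Lemma \ref{guide} a). Put $H^0=H_0+V^0$ and $H_N=H^0+V_N$. Choose real functions $G_0,G_N$ in a bounded subset of $C_c^\infty(\R)$ with $G_0(k^2)=k$ and $G_N(k^2)=\varpi(k)$ on $\K$.

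\emph{Step 1: Scattering for $H^0$.} For $a\in C^\infty(S^{d-1})$, let
\[
\J_\pm g=\chi_+(r)r^{-(d-1)/2}a(\omega)\check g(\pm r).
\]
We use the following standard facts of short-range scattering theory, see \cite{Ya}. They follow from completeness, the invariance principle and the far-field form of free waves. The limits
\[
\mathcal W_\pm(g\otimes a)=\lim_{t\to\pm\infty}e^{itG_0(H^0)}\J_\pm(e^{-itk}g)
\]
exist. They define unitary maps from $L^2(\K;\G)$ onto $\mathcal M=1_{\K^2}(H^0)L^2$ that intertwine $k^2$ with $H^0$. The operator $\mathcal W_+^*\mathcal W_-$ is multiplication by a norm-continuous unitary family $\mathcal S(k)$, which differs by a compact operator from a constant multiple of the antipodal map. In particular, each $\mathcal S(k)$ has countable spectrum.

\emph{Step 2: The mirror sends outgoing waves to incoming waves.} Fix $g\in C_c^\infty(\K)$ and $a$. Apply Lemma \ref{duhamel} to $H_N$, $G_0$ and $\J_\pm$ on the interval $T_0\le\pm t\le R_0$. The error operator consists of terms of size $O(r^{-2})$ and of $V_N$, which vanishes for $r<R_0-2M$. So the hypothesis of the lemma holds with constant $O(T_0^{-1}+M\|V_N\|_\infty)$, and $M\|V_N\|_\infty\to0$ by Lemma \ref{guide} b). For fixed $T_0$, $e^{\pm iT_0G_0(H_N)}$ converges in norm to $e^{\pm iT_0G_0(H^0)}$. Letting $N\to\infty$ and then $T_0\to\infty$, we get
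\begin{equation}\label{inner}
\big\|e^{\mp iR_0G_0(H_N)}\mathcal W_\pm(g\otimes a)-\J_\pm(e^{\mp iR_0k}g)\big\|\to0 .
\end{equation}

Let $\J_i$ be the rotated copies of $\J$, let $\omega^{(i)}$ be the centre of $O_i\Gamma$, and put
\[
\J^a=N^{-(d-1)/2}\sum_ia(\omega^{(i)})\J_i .
\]
This sum has $O(N^{d-1})$ terms, with disjoint supports. Hence $\J^a$ satisfies Lemma \ref{reflect} a) for $H_N$, up to a factor $C\|a\|_\infty$. By Lemma \ref{duhamel},
\[
\big\|e^{-2iSG_N(H_N)}\J^a(e^{iS\varpi}g)-\J^a(e^{-iS\varpi}g)\big\|\le C(g,a)\big(C_\eps/K_0+o(1)\big).
\]
The sum of the rotated copies of $F_\Gamma$ tends to $1$ in $\G$ when $N\to\infty$ and then $\eps\to0$. So Lemma \ref{reflect} b) shows that $\J^a(e^{\pm iS\varpi}g)-\J_\pm(e^{\mp iR_0k}g)\to0$ in the same iterated limit.

Now choose $\eps_n\to0$, then $K_{0,n}$ with $C_{\eps_n}/K_{0,n}\to0$, and then $N_n$ sufficiently large. Write $V_n$ and $H_n$ for the resulting potentials and operators. Since $h\to\infty$, we can ensure \eqref{class} by Lemma \ref{guide} b). Put
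\[
\varphi_n=2R_0G_0+2SG_{N_n},\qquad\mathcal U_n=e^{-i\varphi_n(H_n)}.
\]
Combining the last estimates with \eqref{inner}, a diagonal choice of $N_n$ gives $\mathcal U_n\mathcal W_+(g\otimes a)\to\mathcal W_-(g\otimes a)$ for a countable total set of vectors $g\otimes a$. Thus $\mathcal U_n$ converges strongly on $\mathcal M$ to the unitary operator $\mathcal U=\mathcal W_-\mathcal W_+^*$ of $\mathcal M$.

\emph{Step 3: Concentration.} It follows that $\mathcal U_n^j\to\mathcal U^j$ strongly on $\mathcal M$ for all $j\in\mathbb Z$. Also $\|V_n\|_\infty\to0$. So for $f\in\mathcal M$, the joint spectral measures of $(H_n,\mathcal U_n)$ in the state $f$ converge weakly to that of $(H^0,\mathcal U)$. The limit is supported in the compact set
\[
\Sigma=\{(k^2,\zeta):k\in\K,\ \zeta\in\operatorname{spec}\mathcal S(k)\}\subseteq\R\times S^1 .
\]
This set has Lebesgue measure zero, because its sections are countable. Choose a bounded open set $O\supseteq\Sigma$ whose closure has measure less than $\kappa$, and put
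\[
A_n=\{E\in\operatorname{int}\K^2:(E,e^{-i\varphi_n(E)})\in O\}.
\]
Weak convergence gives $\|1_{I\setminus A_n}(H_n)f\|\to0$ for $f\in\mathcal M$. For $f\perp\mathcal M$, even $\|1_I(H_n)f\|\to0$, since $I$ lies in the interior of $\K^2$.

Finally, $\varphi_n(E)/(2R)\to\sqrt E$ in $C^\infty(\K^2)$. By integration by parts, $(E,e^{-i\varphi_n(E)})$ becomes equidistributed in $\K^2\times S^1$. Hence $\limsup|A_n|\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume $h(r)\le r^{\mu/2}$ for large $r$. Let $\{f_j\}$ be dense in $L^2(\R^d)$, and let $I_n=[1/(n+1),n+1]$. We construct $V=\sum_nV^{(n)}$ inductively.

Apply Proposition \ref{mirror} with $V^0=\sum_{i<n}V^{(i)}$ and $I=I_n$. We obtain a term $V^{(n)}$ and an open set $A^{(n)}$ with $|A^{(n)}|<2^{-n}$ such that
\[
\big\|1_{I_n\setminus A^{(n)}}(H_0+V^0+V^{(n)})f_j\big\|<2^{-n},\qquad j\le n .
\]
We take the two parts of $V^{(n)}$ to be supported beyond those of all earlier terms. The set $I_n\setminus A^{(n)}$ is compact, so these strict inequalities persist under sufficiently small bounded perturbations. We choose all later terms so small that they hold for $H=H_0+V$.

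The potential $V$ is smooth, tends to zero and satisfies \eqref{class}. Integrating the gradient bound for each term from infinity shows that $V^{lr}=o(1)$. By the Borel--Cantelli lemma, the spectral measure of each $f_j$ on $(0,\infty)$ is carried by $\limsup_nA^{(n)}$, which is a Lebesgue null set. The negative spectrum is discrete. Hence $H$ has no absolutely continuous spectrum.
\end{proof}

\end{document}
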